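\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Max{\alpha'_g}
\def\Min{\hat\alpha'_g}

\begin{document}

\title{The starting player in the matching game: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two players take turns enlarging a matching in a graph $G$ until it is
maximal, with Max seeking many edges and Min seeking few.  Let $\Max(G)$ and
$\Min(G)$ be the optimal outcomes when Max and Min, respectively, move first.
Cranston, Kinnersley, O, and West proved that these numbers differ by at most
$1$ and that neither grows when a vertex is deleted.  We give a short proof,
in which one map from the edges of $G$ onto the edges of an induced subgraph
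handles both players at once.  The same idea bounds the effect of the starting
player in the competition-independence game on claw-free graphs.
\end{abstract}

\baselineskip 16pt

\section{Introduction}

Many extremal problems concern the graphs that are edge-maximal subject to
avoiding a fixed subgraph $F$; such graphs are {\em $F$-saturated}.  When $F$
is complete, Tur\'an~\cite{Tur} found the largest $F$-saturated graphs of each
order, and Erd\H{o}s, Hajnal, and Moon~\cite{EHM} found the smallest.
F\"uredi, Reimer, and Seress~\cite{FRS} considered what happens when two
opponents build a saturated graph together, one preferring each extreme.  For
later work on these {\em saturation games}, see~\cite{CKRW,HKNS}.

When the edges must come from a host graph $G$ and $F$ is the path $P_3$, the
players are building a matching.  Cranston, Kinnersley, O, and
West~\cite{CKOW} studied this case.

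\begin{definition}
In the {\em matching game} on a finite graph $G$, Max and Min take turns
selecting an edge disjoint from all edges selected earlier.  Play stops when
there is no such edge.  The {\em score} is the number of edges selected; Max
wants it high and Min wants it low.  The score under optimal play is $\Max(G)$
if Max moves first and $\Min(G)$ if Min moves first.
\end{definition}

Related games arise in domination.  For the domination game of Bre\v{s}ar,
Klav\v{z}ar, and Rall~\cite{BKR}, the choice of starting player affects the
score by at most $1$.  Kinnersley, West, and Zamani~\cite{KWZ} derived this
from their Continuation Principle: declaring more vertices to be dominated
never lengthens the game.

Saturation games in general admit no such bound, but the main theorem
of~\cite{CKOW} (Theorem~2.3 there) provides one for the matching game.  It
asserts that (1) $|\Max(G)-\Min(G)|\le1$, and (2) deleting a vertex increases
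neither parameter.  The proof in~\cite{CKOW}, the only earlier one known to us,
is a joint induction in which each statement supports the other.  For (2), it
argues separately for the two players, following an optimal move in the smaller
graph for Max and in the larger graph for Min.  The argument for Min has three
cases, the last of which requires (1).

In Section~\ref{sec:main} we prove (2) by itself.  We send each edge of $G$ to
an edge of the induced subgraph in such a way that the two minimax recurrences
can be compared term by term.  No optimal move is chosen, and one comparison
serves for both players.  Statement (1) then follows as in~\cite{CKOW}, or as
from the Continuation Principle.  Replacing an edge that has lost an endpoint
by another edge at the surviving endpoint is also an idea from~\cite{CKOW}.
Our contribution is to extend that replacement to a map defined on all edges,
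which removes the joint induction and the separate arguments.  The proof uses
only the rules of the game.

Section~\ref{sec:claw}, which is not needed for the main theorem, carries the
argument over to a game on the independent sets of a claw-free graph.

\section{Moving First vs.~Moving Second}\label{sec:main}

In this section we prove the theorem of Cranston, Kinnersley, O, and West.  We
first note that its bound cannot be improved in either direction.

\begin{example}
On $P_4$, selecting the middle edge ends the game, while selecting another edge
leaves one more move.  Hence $\Max(P_4)=2$ and $\Min(P_4)=1$.  Every opening
move on $C_6$ leaves $P_4$ to the opponent, so $\Max(C_6)=2$ and $\Min(C_6)=3$.
\end{example}

We regard an edge $e$ as a set of two vertices, and we write $G_e$ for the
graph obtained from $G$ by deleting those two vertices.  Both parameters ignore
isolated vertices, and both equal $0$ on graphs without edges.  Otherwise they
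obey the usual minimax recurrences.

\begin{proposition}\label{rec}
If $G$ has an edge, then
$$\Max(G)=1+\max_{e\in E(G)}\Min(G_e)
\qquad\text{and}\qquad
\Min(G)=1+\min_{e\in E(G)}\Max(G_e).$$
\end{proposition}
\begin{proof}
An opening move $e$ scores $1$ and leaves the game on $G_e$, with the other
player to move.
\end{proof}

We state monotonicity for all induced subgraphs, since that is the convenient
form for induction.

\begin{theorem}[\cite{CKOW}]\label{main}
For every graph $G$ and every induced subgraph $H$ of $G$,\\
(1) $|\Max(G)-\Min(G)|\le1$, and\\
(2) $\Max(H)\le\Max(G)$ and $\Min(H)\le\Min(G)$.
\end{theorem}
\begin{proof}
We prove (2) by induction on $|V(G)|$.  It is trivial when $H$ has no edge,
which covers the basis.  Thus we may assume that $H$ has an edge and, after
discarding them, no isolated vertices.

For $e\in E(G)$, the set $e\cap V(H)$ is an edge of $H$, a single vertex of
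$H$, or empty, so it is contained in some edge $e'$ of $H$.  Now $H_{e'}$
contains no endpoint of $e$, so it is an induced subgraph of $G_e$.  Since
$e'=e$ for $e\in E(H)$, the map $e\mapsto e'$ is onto $E(H)$.
Proposition~\ref{rec} and the induction hypothesis therefore give
\begin{align*}
\Max(H)&=1+\max_{e\in E(G)}\Min(H_{e'})
        \le 1+\max_{e\in E(G)}\Min(G_e)=\Max(G),\\
\Min(H)&=1+\min_{e\in E(G)}\Max(H_{e'})
        \le 1+\min_{e\in E(G)}\Max(G_e)=\Min(G).
\end{align*}

For (1), we may assume that $G$ has an edge.  Applying (2) to each $G_e$ in
Proposition~\ref{rec} yields $\Max(G)\le1+\Min(G)$ and $\Min(G)\le1+\Max(G)$.
\end{proof}

The case that forces the joint induction in~\cite{CKOW} occurs when Min selects
$vy$ in $G$ and $y$ is isolated in $G-v$.  In the proof above, $y$ has been
discarded, so $e\cap V(H)$ is empty and any edge of $H$ will do as $e'$.

The proof of (2) never uses the alternation of turns.  For any prescribed order
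of play, the value on $G$ is $1$ plus the maximum or minimum of the values on
the graphs $G_e$ under the rest of that order.  The same induction, applied to
all orders together, thus shows that (2) holds for each of them.

\section{Claw-free Graphs}\label{sec:claw}

We now identify the property of line graphs behind Theorem~\ref{main}.  In the
{\em competition-independence game} of Phillips and Slater~\cite{PS} (see
also~\cite{PP}), the players alternately add vertices to an independent set
until it is maximal, and the score is its size.  The optimal score is written
$I_s(G)$ when the maximizer starts and $I_d(G)$ when the minimizer starts.  On
the line graph $L(G)$, this is the matching game on $G$.

Let $G_v=G-N_G[v]$, where $N_G[v]$ consists of $v$ and its neighbors.  As
before, when $G$ has a vertex,
\begin{equation}\label{vrec}
I_s(G)=1+\max_{v\in V(G)}I_d(G_v)
\qquad\text{and}\qquad
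I_d(G)=1+\min_{v\in V(G)}I_s(G_v).
\end{equation}

Call an induced subgraph $H$ of $G$ {\em sheltered} in $G$ if, for each vertex
of $G$ outside $H$, its neighbors in $H$ are pairwise adjacent.  A graph is
{\em claw-free} if it has no induced $K_{1,3}$.

\begin{proposition}\label{shelter}
If $G$ is claw-free and $v\in V(G)$, then $G_v$ is sheltered in $G$.
\end{proposition}
\begin{proof}
The vertex $v$ has no neighbor in $G_v$.  If a neighbor $w$ of $v$ had
nonadjacent neighbors $x$ and $y$ in $G_v$, then $\{w,v,x,y\}$ would induce
$K_{1,3}$.
\end{proof}

We are not aware of an earlier statement of the following extension.

\begin{theorem}\label{claw}
For every claw-free graph $G$ and every sheltered subgraph $H$ of $G$,\\
(1) $|I_s(G)-I_d(G)|\le1$, and\\
(2) $I_s(H)\le I_s(G)$ and $I_d(H)\le I_d(G)$.
\end{theorem}
\begin{proof}
We prove (2) by induction on $|V(G)|$; it is trivial when $H$ has no vertex.
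For $v\in V(H)$, put $v'=v$.  For $v\in V(G)-V(H)$, let $v'$ be a neighbor of
$v$ in $H$ if there is one, and any vertex of $H$ otherwise.  Since $H$ is
sheltered, $N_G[v]\cap V(H)\subseteq N_H[v']$, so $H_{v'}$ is an induced
subgraph of $G_v$.

Moreover, $H_{v'}$ is sheltered in $G_v$.  The required condition holds at
vertices outside $H$ because $H$ is sheltered in $G$, and it holds at vertices
of $N_H[v']$ by Proposition~\ref{shelter} applied to $H$.  Since $G_v$ is
claw-free, the induction hypothesis gives $I_d(H_{v'})\le I_d(G_v)$ and
$I_s(H_{v'})\le I_s(G_v)$.  The map $v\mapsto v'$ is onto $V(H)$, so
maximizing the first inequality and minimizing the second over $v\in V(G)$
proves (2), by the recurrences~\eqref{vrec}.

By Proposition~\ref{shelter}, statement (2) applies to each $G_v$.  Using it in
those recurrences proves (1).
\end{proof}

Line graphs are claw-free, and $L(H)$ is sheltered in $L(G)$ whenever $H$ is an
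induced subgraph of $G$, so Theorem~\ref{claw} contains Theorem~\ref{main}.
Finally, $I_s(K_{1,3})=3$ and $I_d(K_{1,3})=1$.  Hence the claw-free graphs form
the largest family closed under taking induced subgraphs on which $I_s$ and
$I_d$ always differ by at most $1$.

\end{document}
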